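# Sharp volume law and single-supercell classification of wave confinement in periodic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defects in a periodic medium bind waves to points, lines or planes. The resulting confinement dimensionality is currently inferred from how the mode volume and the confinement energy vary with the supercell size $N$. We show that this inference can fail at arbitrarily large $N$, and we replace it with theorems for lattice models of finite range. Our main result concerns the smallest volume that holds a fixed fraction of the energy. In dimension $D=2,3$, let the host dispersion be nonconstant along every lattice direction. Then any defect of rank $M$ leaves almost all pass-band states with a volume of at least $N^{-\epsilon}\min\{N^D,(N^D/M)^{(D+1)/2}\}$. The exponent is optimal for point, line and planar defects. In particular, a 3D crystal with arbitrary line defects has almost all of these states spread over $N^{3-o(1)}$ cells. We also give an observable that returns the confinement dimensionality from one supercell, in any dimension, with a proven error bound.

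---

Cavities, waveguides and quantum wells are made by placing defects in a periodic host. Their spectra are usually computed in a supercell of $N^D$ unit cells, where confined and extended states appear side by side among many folded bands. To use such a computation, one needs the number $c$ of directions in which each band is bound to the defects.

Kozoň *et al.* [1] proposed to obtain $c$ from the normalized mode volume $\widetilde V$ and the energy fraction $\widetilde E$ in the defect cell, through the relations

$$\widetilde V\sim N^{-c},\qquad \widetilde E\sim N^{c-D}.\tag{1}$$

Their test compares $\widetilde V^\alpha/\widetilde E$ in two supercells. A later clustering method needs only one supercell but still rests on Eq. (1) [2]. These relations were derived by a geometric argument that presumes a wave fills all the space available to it. Unphysical verdicts, such as $c=1$ in a crystal without planar defects, were attributed to small $N$.

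Rigorous work covers other parts of the problem. Gap states decay exponentially [3], supercell calculations of cavity modes converge [4], and the spectra of networks of long uniform waveguides are understood [5]. For extended states, quantum ergodicity holds on many defect-free lattices [6]. It tests only regions fixed in advance, so it allows each band to concentrate on a small region of its own. Concentration near an isofrequency surface is known to imply spatial spreading [7]. However, the standard Stein–Tomas estimate resolves momentum only to $1/N$. In 3D it therefore guarantees a volume of only $N^2$, which is the value for $c=1$.

In this Letter we prove the optimal volume law for extended bands in the presence of defects. We then give a classification rule with a proven error bound.

We consider Hermitian operators $H$ on $\mathbb Z^D$ with $n$ amplitudes per cell. The host $H_0$ is periodic and has finite range. This includes tight-binding models, spring networks and finite-difference wave equations on a fixed mesh. We call the eigenvalue $\omega$ the frequency. At a given Bloch vector $k$ of the supercell, a *band* is a member $\psi$ of an orthonormal eigenbasis, and $W(x)=|\psi(x)|^2$ is its energy in cell $x$. Constants $C,\gamma>0$ do not depend on $N$, $k$ or the eigenbasis, and $\asymp$ means equality up to such constants.

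The quantities of Ref. [1] are $V_{\rm M}=1/\max W$, $\widetilde V=V_{\rm M}/N^D$ and $\widetilde E=W(0)$. Each depends on a single cell. Two 3D examples, worked out in the Supplemental material, show the consequences.

* A waveguide with a cut has band-edge modes with $\widetilde V\asymp N^{-2}$ and $\widetilde E\asymp N^{-3}$. The test of Ref. [1] assigns them $c=1$ for all large $N$.
* A point defect at critical coupling has an unbound mode with $\widetilde V\asymp N^{-2}$ and $\widetilde E\asymp N^{-1}$. These are exactly the exponents of a waveguide mode.

Hence no rule based on these two exponents is always correct. We use instead the *occupied volume*

$$V_\theta:=\min\Big\{|X|:\ \sum_{x\in X}W(x)\ge\theta\Big\},\qquad 0<\theta<1,\tag{2}$$

where $X$ is any set of cells, chosen separately for each band.

Let $\Omega_b(p)$ be the dispersion branches of the host. We call a compact interval $I$ *dispersive* if, for each $b$ and each nonzero $m\in\mathbb Z^D$, we have $m\cdot\nabla\Omega_b(p)\ne0$ for almost every $p$ with $\Omega_b(p)\in I$. Such a condition is needed, since a stack of uncoupled layers has an eigenbasis of states that each occupy one layer. Band edges, Dirac points and saddle points are allowed in $I$.

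**Theorem 1.** *Let $D\in\{2,3\}$, let $I$ be dispersive, and fix $\epsilon>0$ and $\theta$. Let $H-H_0$ be any Hermitian operator on the supercell of rank at most $M$, where $M\ge1$. Then all but $o(N^D)$ bands with $\omega\in I$ satisfy*

$$V_\theta\ \ge\ N^{-\epsilon}\min\Big\{N^D,\ \big(N^D/M\big)^{(D+1)/2}\Big\}.\tag{3}$$

*The bound on the number of exceptions is uniform in the defect, in $k$ and in the eigenbasis.*

*Conversely, there is a host, dispersive at all frequencies, with the following property. For every perfect square $T$ dividing $N$, some finite-range defect of rank at most $CN^D/T$ makes the spectrum simple and gives $V_\theta\le CT^{(D+1)/2}$ for every band.*

A defect involving $m$ cells has rank at most $nm$, whatever its shape or strength. If $M=o(N^D)$ and the interior of $I$ meets the host spectrum, eigenvalue interlacing shows that $I$ contains $\asymp N^D$ bands. The exceptions are then a vanishing fraction. They cannot be removed, because an uncoupled wire may have its modes inside a pass band.

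Equation (3) has a simple interpretation. A wave travels a distance $T=N^D/M$ between encounters with the defect, and diffraction forces a beam of that length to have width $\sqrt T$. The theorem says that typical bands are essentially no smaller than this beam, until the beam fills the supercell. This holds even for $T\gg N$, when the beam winds around the supercell many times. Table I lists the main cases.

| $D$ | Defect | $M$ | Guaranteed exponent of $V_\theta$ |
|---|---|---|---|
| 2 | points | $O(1)$ | 2 |
| 2 | lines | $O(N)$ | 3/2 |
| 3 | points and lines | $O(N)$ | 3 |
| 3 | any shape, including fractals | $O(N^{3/2})$ | 3 |
| 3 | planes | $O(N^2)$ | 2 |

*Table I. Volume exponents of almost all pass-band states. None can be increased.*

The proof uses the decoupling theorems of Bourgain and Demeter [8] and of Guth, Maldague and Oh [9]. For spherical shells, decoupling has previously been combined with lattice-point counts in caps [10]. Here we show that lattice periodicity supplies the required geometry for every dispersive host, including saddle-shaped isofrequency surfaces. We then show that almost all momenta are alone in their flat pieces of the shell, and we transfer the resulting estimate to the crystal with defects.

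We now turn to classification, in any dimension $D$. For each nonempty $S\subseteq\{1,\dots,D\}$ we allow a Hermitian finite-range defect $K_S$, possibly zero. It lies within a bounded distance of the subspace $\{x_j=0,\ j\in S\}$ and is translation invariant along it. The superlattice repeats these defects with period $N$. This describes crossing planes, lines and points.

Far along the subspace labelled by $S$, a wave sees the infinite medium $H_S=H_0+\sum_{S'\subseteq S}K_{S'}$. Let $\sigma_c$ be the union of the spectra of all $H_S$ with $|S|\le c$, and let $\sigma_{-1}=\emptyset$ (compare Ref. [11]). A compact interval has *type* $c$ if it avoids $\sigma_{c-1}$ and its interior meets $\sigma_c$. At these frequencies a wave must be bound in at least $c$ directions.

With coordinates $|x_j|\le N/2$ and a radius $1\le R\le N/4$, define

$$\hat c:=\sum_x W(x)\,\nu(x),\qquad \nu(x):=\#\{j:\ |x_j|\le R\}.\tag{4}$$

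Computing $\hat c$ requires one band of one supercell and no knowledge of the sets $\sigma_c$.

**Theorem 2.** *For large $N$, an interval $I$ of type $c$ contains $\mathcal N\asymp N^{D-c}$ bands. Each of them satisfies $V_\theta\le CN^{D-c}$ and $\hat c\ge c-Ce^{-\gamma R}$. Moreover,*

$$\frac1{\mathcal N}\sum_{\omega\in I}|\hat c-c|\le C\Big(\frac RN+e^{-\gamma R}\Big).\tag{5}$$

Take $R=\ln^2N$ and round $\hat c$ to the nearest integer. The result equals $c$ for all but a fraction $O(\ln^2N/N)$ of the bands. For large $N$ it is never smaller than $c$. This rules out the false verdict $c=1$ in the gap of a 3D crystal with only line and point defects.

For waveguides, we can control every band. Let $\rho_{\rm ax}(x)$ be the distance from $x$ to the nearest coordinate axis.

**Theorem 3.** *Let $D\ge2$ and let the defects $K_S$ be lines and points. Outside a countable set, every frequency in a host gap has a neighborhood in which all bands satisfy $W(x)\le CN^{-1}e^{-\gamma\rho_{\rm ax}(x)}$ for large $N$. Consequently $V_\theta\asymp V_{\rm M}\asymp N$ and $|\hat c-(D-1)|\le C(R/N+e^{-\gamma R})$.*

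Consider the two geometries examined in Ref. [1]: a point defect in 2D and crossing line defects in 3D. For both, the three theorems give

$$V_\theta=N^{D-c+o(1)},\qquad \hat c\to c.\tag{6}$$

This holds for every band in an interval of type $D$, for every guided band covered by Theorem 3, and for almost all bands in a dispersive interval of type $0$.

The hypothesis is often easy to check. In the nearest-neighbor model of hexagonal BN, $\Omega^2=\Omega_0^2+t^2|1+e^{ip_1}+e^{ip_2}|^2$ contains both $\cos p_1$ and $\cos p_2$. No directional derivative vanishes identically, so every interval is dispersive.

In this Letter we have established a sharp volume law for periodic media with arbitrary defects, together with a classification that needs one supercell. The results are asymptotic and concern lattice models. They do not certify a particular small supercell or treat the continuum limit. For plane-guided bands we prove the classification and the upper bound on $V_\theta$, but no matching lower bound.

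## References

1. M. Kozoň, A. Lagendijk, M. Schlottbom, J. J. W. van der Vegt, and W. L. Vos, Phys. Rev. Lett. **129**, 176401 (2022); arXiv:2205.00514.
2. M. Kozoň, R. Schrijver, M. Schlottbom, J. J. W. van der Vegt, and W. L. Vos, arXiv:2304.11901.
3. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
4. S. Soussi, SIAM J. Numer. Anal. **43**, 1175 (2005); E. Cancès, V. Ehrlacher, and Y. Maday, arXiv:1111.3892.
5. D. Grieser, Proc. London Math. Soc. **97**, 718 (2008).
6. T. McKenzie and M. Sabri, arXiv:2208.12685.
7. W. Schlag, C. Shubin, and T. Wolff, J. Anal. Math. **88**, 173 (2002).
8. J. Bourgain and C. Demeter, Ann. Math. **182**, 351 (2015).
9. L. Guth, D. Maldague, and C. Oh, arXiv:2403.18431.
10. P. Germain and S. L. Rydin Myerson, arXiv:2104.13274; C. Demeter and P. Germain, arXiv:2306.14286; P. Germain, S. L. Rydin Myerson, and D. Pezzi, arXiv:2508.05573.
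11. A. A. Kutsenko, arXiv:1602.00830.
12. J. Li and T. Yang, arXiv:2110.08441.
13. M. P. do Carmo, *Differential Geometry of Curves and Surfaces* (Prentice-Hall, 1976), Sec. 5-8.
14. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chaps. II and VII.

# Supplemental material

## Basic considerations

Let $\Omega_1\le\dots\le\Omega_n$ be the eigenvalues of the Bloch matrix $H_0(p)$. On the supercell, $H_0$ has an orthonormal basis of plane waves, labelled by $b$ and by *grid momenta* $p\in k+(2\pi/N)\mathbb Z^D$.

Call $p$ *regular* if the number of distinct eigenvalues is maximal there. Regular momenta form an open set of full measure. Near each of them the branches are analytic, and any two either coincide or stay apart. We write $\partial_a=a\cdot\nabla$.

For $D=2,3$, set $q=2(D+1)/(D-1)$, which equals $6$ or $4$. A set $F\subset\mathbb R^{D-1}$ is $\delta$-*flat* for a function $\phi$ if

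$$|\phi(\xi')-\phi(\xi)-\nabla\phi(\xi)\cdot(\xi'-\xi)|\le\delta\quad\text{for all }\xi,\xi'\in F.$$

We use the decoupling inequality

$$\|f\|_{L^q}\le C\delta^{-\epsilon}\Big(\sum_F\|f_F\|_{L^q}^2\Big)^{1/2}.\tag{S1}$$

Here $f$ has Fourier support within $\delta$ of the graph of $\phi$ over the unit cube. The sets $F$ are $C\delta$-flat rectangles with overlap at most $C\ln(1/\delta)$. Each $f_F$ is obtained by a Fourier cutoff, bounded by one and supported over $F$. Inequality (S1) is known in the following two cases.

**(a)** The Hessian $\phi''$ is definite [8, Theorem 1.1 and Sec. 7]. The sets $F$ are cubes of side $\sqrt\delta$. The constants depend only on $\epsilon$, a $C^3$ bound and a lower bound on the curvature.

**(b)** $D=3$ and $\phi=\xi_1\xi_2+\sum_{3\le i+j\le d}a_{ij}\xi_1^i\xi_2^j$ with $|a_{ij}|\le10^{-10d}$ [9, Theorem 2.2]. The constants depend only on $d$ and $\epsilon$.

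In Ref. [9] the cutoffs are supported on doubled rectangles, which we take as the sets $F$. These remain $C\delta$-flat because $\phi$ has bounded degree. Their overlap remains logarithmic because they come from tilings with $O(\ln(1/\delta))$ shapes. For a shape of length $\ell$, the orientations are spaced by $\delta/\ell^2$, and flatness at a given point permits only $O(1)$ of them.

We need the following consequence, which is in the spirit of the discrete estimates in Refs. [8,9].

**Lemma 1.** *Let $\phi$ range over a family that is bounded in every $C^r$ near a fixed cube, with $|\det\phi''|$ bounded below. For each $\epsilon>0$ there are $A,C$ such that the following holds for small $\delta$. Suppose a finite set $P$ lies within $\delta$ of the graph over the cube, and no chord between two of its points stays within $A\delta$ of the graph. Then*

$$\Big\langle\Big|\sum_{p\in P}u_pe^{ip\cdot x}\Big|^q\Big\rangle^{1/q}\le C\delta^{-\epsilon}\Big(\sum_{p\in P}|u_p|^2\Big)^{1/2},$$

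*where the brackets denote the mean over $x\in\mathbb R^D$.*

*Proof.* In cases (a) and (b), multiply the sum by a band-limited envelope and let its spatial width tend to infinity. This turns (S1) into an inequality for means. A chord over a convex $C\delta$-flat set stays within $O(\delta)$ of the graph. For large $A$, each $F$ therefore carries at most one point of $P$, and the overlap bound gives the claim.

For a general indefinite Hessian we use the Taylor reduction of Ref. [12]. Split $P$ over squares of side $r=\delta^\epsilon$, at a cost $O(1/r)$ by Cauchy–Schwarz. On each square, replace $\phi$ by its Taylor polynomial of degree $d\ge1/\epsilon$, with error $O(\delta)$. Subtract the affine part, bring the quadratic part to $\xi_1\xi_2$, and rescale to unit size, treating the four quadrants separately.

The higher coefficients are now $O(r)$, so case (b) applies at thickness $C\delta/r^2$. Affine changes of frequency preserve the mean, and the chord condition rescales with the thickness. Renaming $\epsilon$ completes the proof. ∎

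## Geometry of the isofrequency surfaces

**Lemma 2.** *Let $D\in\{2,3\}$, let $I$ be dispersive, and let $\Omega$ be a branch. For almost every $p$ with $\Omega(p)\in I$:*

*(G1) $\nabla\Omega\neq0$, and $\Omega''$ is nondegenerate on the tangent space $(\nabla\Omega)^\perp$.*

*(G2) No unit vector $e$ has $\partial_e\Omega=\partial_e^2\Omega=\partial_e^3\Omega=0$.*

*Proof.* Let $O$ be the open set of regular $p$ where $\nabla\Omega\ne0$ and $\Omega(p)$ is interior to $I$. By dispersivity it has full measure in $\Omega^{-1}(I)$.

Suppose $\Omega\equiv\omega$ on a straight segment through $p\in O$. The trigonometric polynomial $\det(H_0(\cdot)-\omega)$ then vanishes on the whole line, and hence on its closure in the Brillouin torus. By Kronecker's theorem this closure is a translated subtorus. It therefore contains a line $p+tm$ with $0\ne m\in\mathbb Z^D$. Regularity gives $\Omega(p+tm)=\omega$ for small $t$, so $m\cdot\nabla\Omega(p)=0$. There are countably many $m$, so *the points on such segments form a null set*.

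The Gaussian curvature of the level sets is analytic on $O$. If (G1) fails on a set of positive measure, this curvature vanishes on an open set. For $D=2$ the level curves there are straight. For $D=3$, on a smaller open set, the level surfaces are either planar or have exactly one nonzero principal curvature. In both cases a segment passes through every point [13], which is a contradiction.

Given (G1), property (G2) can fail only at saddle-shaped points in $D=3$. Near such a point, the equations $\partial_e\Omega=\partial_e^2\Omega=0$ define two analytic direction fields. Failure on a set of positive measure would force $\partial_e^3\Omega\equiv0$ for one field on an open set.

We now use the classical Monge–Salmon–Cayley argument. Let $p(t)$ be a unit-speed integral curve of that field. Differentiating $\nabla\Omega\cdot\dot p=0$ and $\Omega''[\dot p,\dot p]=0$ gives

$$\nabla\Omega\cdot\ddot p=0,\qquad \Omega''[\dot p,\ddot p]=0.$$

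If $\ddot p\neq0$, then $\dot p$ and $\ddot p$ span the tangent plane, and $\Omega''[\dot p,\cdot]$ vanishes on it. This contradicts (G1). The integral curves are therefore segments, which is again impossible. ∎

## Derivation of the volume law

We prove Eq. (3) with $11\epsilon$ in place of $\epsilon$. Set

$$\Delta=N^{-2D/(D+1)-\epsilon},\qquad \delta_0=N^{-\epsilon}\Delta,\qquad \delta=MN^{-D+\epsilon}.$$

We may assume $\delta\le N^{-\epsilon}$, since otherwise the claim follows from $V_\theta\ge1$.

Fix $\eta>0$. By Lemma 2, for each branch we can choose finitely many disjoint closed cubes $Q$ of regular momenta, near which (G1) and (G2) hold. We choose them so that the uncovered parts of the sets $\Omega_b^{-1}(I)$ have total normalized measure below $\eta$. We may subdivide the cubes into smaller ones of fixed size, assigning each boundary momentum to one cube. Constants may now depend on $\eta$ and $\epsilon$.

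The part of $\Omega_b^{-1}(I)$ outside the interiors of the cubes is compact. By Riemann sums, at most $(\eta+o(1))N^D$ host states lie outside the cubes and have frequency within $\delta$ of $I$.

**Step 1: the defect mixes only nearby frequencies.** We claim that

$$\sum_{\omega\in I}\big\|\mathbf 1_{|H_0-\omega|>\delta}\,\psi\big\|^2\le CM/\delta=o(N^D).\tag{S2}$$

Cover $I$ by $O(1/\delta)$ intervals of length $\delta$. For an interval with center $\mu$, put $z=\mu+i\delta$ and $B=(H_0-z)^{-1}-(H-z)^{-1}$. This operator has rank at most $M$ and norm at most $2/\delta$. Hence $\sum_\psi\|B\psi\|^2\le4M/\delta^2$.

If $\omega$ lies in this interval, $B$ multiplies the component of $\psi$ at host frequency $\Omega$ by $(\omega-\Omega)/[(\Omega-z)(\omega-z)]$. For $|\Omega-\omega|>\delta$ this factor has modulus at least $1/(6\delta)$. Each interval thus contributes at most $144M$ to (S2).

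**Step 2: few momenta are crowded.** Call a grid momentum $p\in Q$ *crowded* if some nonzero $a\in(2\pi/N)\mathbb Z^D$ satisfies

$$|\partial_a^r\Omega(p)|\le\Delta,\qquad r=1,2,3.\tag{S3}$$

Write $a=|a|e$ and $f_r=\partial_e^r\Omega$. By (G1), (G2) and compactness, $\max_{r\le D}|f_r|\ge g_0>0$. Thus (S3) forces $|a|\le C\Delta^{1/D}$.

Where $f_1=0$, the gradient $\nabla f_1=\Omega''e$ is nonzero by (G1). Where $f_1=f_2=0$, the gradients of $f_1$ and $f_2$ are independent, because $e\cdot\nabla f_1=0$ and $e\cdot\nabla f_2=f_3\ne0$. The implicit function theorem and compactness in $(p,e)$ therefore give, on a slightly enlarged cube,

$$\operatorname{vol}\{|f_1|\le s\}\le Cs,\qquad \operatorname{vol}\{|f_1|\le s,\ |f_2|\le t\}\le Cst\quad(0<s\le t).$$

Replacing a grid momentum by its grid cell changes $f_1$ and $f_2$ by $O(1/N)$. We apply these bounds for each $a$ and sum over $2\pi/N\le|a|\le C\Delta^{1/D}$. For $D=2$, the fraction of crowded momenta is at most

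$$C\sum_a\Big(\frac\Delta{|a|}+\frac1N\Big)\le C\big(N^2\Delta^{3/2}+N\Delta\big).$$

For $D=3$, it is at most

$$C\sum_a\Big(\frac\Delta{|a|}+\frac1N\Big)\Big(\frac\Delta{|a|^2}+\frac1N\Big)\le C\big(N^3\Delta^2\ln N+N^2\Delta^{4/3}+N\Delta\big).$$

Both expressions tend to zero for our choice of $\Delta$, uniformly in $k$.

**Step 3: a thin shell of uncrowded momenta cannot focus.** Let $u$ be a superposition of plane waves of one branch, with uncrowded momenta $p\in Q$ and $|\Omega(p)-\mu|\le\delta_0$. We claim that, uniformly in $\mu$,

$$\|u\|_{\ell^q}^2\le CN^{4\epsilon}\delta_0\,\|u\|_{\ell^2}^2.\tag{S4}$$

For small $Q$, the level sets of $\Omega$ are graphs over a coordinate hyperplane, and they form a family as in Lemma 1. Suppose the chord between two of the momenta, $p$ and $p+a$, stays within $O(\delta_0)$ of the level set $\Omega=\mu$. Then $|\Omega(p+ta)-\mu|\le C\delta_0$ for $0\le t\le1$.

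The coefficients of a cubic polynomial are bounded by a constant times its maximum modulus on $[0,1]$. Taylor's theorem therefore gives

$$g_0|a|^3\le\max_{1\le r\le3}|\partial_a^r\Omega(p)|\le C\delta_0+C'|a|^4,$$

where $C'$ depends only on the fourth derivatives of $\Omega$. If the diameter of $Q$ is below $g_0/(2C')$, the last term can be absorbed. The maximum is then at most $2C\delta_0\le\Delta$. This makes $p$ crowded, a contradiction.

Lemma 1 thus applies to each of the $n$ components of $u$. Since $q$ is even and $Q$ is small, the $q$th power of the modulus of a component contains only frequencies in $(2\pi/N)\mathbb Z^D$ of length below $2\pi$. Its means over $\mathbb R^D$ and over the supercell therefore agree. Hence

$$N^{-D/q}\|u\|_{\ell^q}\le CN^{\epsilon}N^{-D/2}\|u\|_{\ell^2}.$$

Since $1-2/q=2/(D+1)$, this is (S4).

**Step 4: conclusion.** For each band in $I$, write $\psi=u+v$. Here $u$ is the projection onto the uncrowded host states that lie in the cubes and have frequency within $\delta$ of $\omega$.

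The squared overlaps of one host state with all bands sum to one. The choice of cubes and Steps 1 and 2 therefore give

$$\sum_{\omega\in I}\|v\|^2\le(\eta+o(1))N^D.$$

So $\|v\|\le\sqrt\theta/2$ for all but $(4\eta/\theta+o(1))N^D$ bands.

The function $u$ is a sum of $O(1+\delta/\delta_0)$ orthogonal pieces of the kind treated in Step 3. The triangle and Cauchy–Schwarz inequalities give $\|u\|_{\ell^q}^2\le CN^{4\epsilon}(\delta_0+\delta)$. If $X$ holds energy $\theta$ and $\|v\|\le\sqrt\theta/2$, Hölder's inequality yields

$$\frac\theta4\le\sum_{x\in X}|u(x)|^2\le C\,|X|^{2/(D+1)}N^{5\epsilon}\max\Big\{N^{-2D/(D+1)},\frac M{N^D}\Big\}.$$

Solving for $|X|$ gives Eq. (3) with prefactor $C^{-1}N^{-10\epsilon}$, which exceeds $N^{-11\epsilon}$ for large $N$. Since $\eta$ was arbitrary, the exceptions number $o(N^D)$. ∎

## Sharpness of the volume law

Write $x=(y,z)$ with $y\in\mathbb Z^{D-1}$. Let $U$ be the tensor product, over the components of $y$, of the quantum walk with Bloch matrix

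$$\frac1{\sqrt2}\begin{pmatrix}e^{ip}&e^{ip}\\-e^{-ip}&e^{-ip}\end{pmatrix}.$$

This matrix has distinct eigenvalues $e^{\pm i\beta(p)}$, where $\cos\beta=\cos p/\sqrt2$, and analytic eigenprojections $\Pi_\pm(p)$. Define the host by

$$(H_0\psi)(z)=U\psi(z-1)+U^\dagger\psi(z+1).$$

Its branches are $2\cos\big(p_z+\sum_j\pm\beta(p_j)\big)$. Since $\beta'$ is analytic and nonconstant, every interval is dispersive.

Let $T=L^2$ divide $N$. Cut the bonds between the layers $z=-1$ and $z=0$ modulo $T$. Divide each layer $z\equiv0$ into patches of side $L$. Within each patch and orbital, add nearest-neighbor hopping and a constant on-site term. The total defect has rank at most $CN^D/T$.

Choose the hopping along each axis and the on-site constants generically, so that all eigenvalues $b$ of the added layer terms are distinct. Their eigenvectors $\varphi$ are products of sine waves on one patch and one orbital.

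In the slab $0\le z<T$, the substitution $\psi(z)=U^z\chi(z)$ removes $U$. The bands are therefore $f(z)U^z\varphi$, where $f$ is an eigenvector of an open chain with potential $b$ on its first site. Solving the chain from its far end shows that $\omega$ determines $f$ up to a factor, and then determines $b$. The spectrum is thus simple.

It remains to bound the spread of $U^z\varphi$. It suffices to do so for one component of $y$. Up to an error $\eta$ in norm, a sine wave on $1\le y\le L$ is a combination of two packets

$$w=L^{-1/2}g(y/L)e^{i\kappa y},$$

with $g$ smooth and supported in $(0,1)$. These satisfy $\|yw\|\le CL$ and $\|\operatorname{dist}(p,\kappa)\,\hat w\|\le C/L$. On the infinite line $y$ acts as $i\partial_p$, so for $z\le L^2$,

$$\big\|(y\pm z\beta'(\kappa))\,U^z\Pi_\pm w\big\|\le z\big\|(\beta'(p)-\beta'(\kappa))\hat w\big\|+\big\|(\Pi_\pm\hat w)'\big\|\le CL.$$

By Chebyshev's inequality, $U^zw$ has norm at most $\eta$ outside two intervals of length $C_\eta L$. Its support has length at most $3N$, so wrapping it onto the ring increases this error by at most a factor two.

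Taking $\eta$ small, each layer holds a fraction $\theta$ of its energy on $CL^{D-1}$ cells. Hence $V_\theta\le CTL^{D-1}=CT^{(D+1)/2}$. The choice $T=N$ gives the entries $3/2$ (lines in 2D) and $2$ (planes in 3D) of Table I. ∎

## Derivation of the single-supercell rule

Let $\rho(x)$ be the $c$th smallest of $|x_1|,\dots,|x_D|$, with $\rho=0$ if $c=0$. Let $P_I$ be the spectral projection of $H$ onto $I$. We first prove a bound of Combes–Thomas type [3],

$$\|e^{\gamma\rho}P_I\|\le C.\tag{S5}$$

It is trivial for $c=0$. Otherwise set $2g=\operatorname{dist}(I,\sigma_{c-1})$. Take a partition $\sum_i\chi_i^2=1$ on boxes of side at most $\ell$, with bounded overlap and slopes $O(1/\ell)$. Here $\ell$ is large but independent of $N$.

On a box that meets $\{\rho\ge2\ell\}$, the operator $H$ acts as some $H_S$ with $|S|\le c-1$. For $u$ supported in $\{\rho\ge2\ell\}$ and $\mu\in I$, we thus have $2g\|\chi_iu\|\le\|(H-\mu)\chi_iu\|$. Sum the squares and use $\sum_i\|[H,\chi_i]u\|^2\le C\ell^{-2}\|u\|^2$. For large $\ell$ this gives

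$$\|(H-\mu)u\|\ge g\|u\|.$$

Let $\Phi=e^{\gamma\rho}\mathbf 1_{\rho\ge2\ell}$ with $\gamma\le1$. Since $\rho$ is Lipschitz, $\|[H,\Phi]v\|\le C_1\gamma\|\Phi v\|+C\|v\|$, with $C_1$ independent of $\gamma$. Let $P$ project onto a subinterval of $I$ of length at most $g/4$ containing $\mu$. Then

$$g\|\Phi P\|\le\|\Phi(H-\mu)P\|+\|[H,\Phi]P\|\le(g/4+C_1\gamma)\|\Phi P\|+C.$$

Choosing $\gamma$ small and summing over the subintervals proves (S5).

Two consequences of (S5) are

$$\sum_xe^{2\gamma\rho(x)}W(x)\le C\ \text{ for each band},\qquad \sum_{\omega\in I}W(x)\le Ce^{-2\gamma\rho(x)}.\tag{S6}$$

The set $\{\rho\le r\}$ has $O(r^cN^{D-c})$ cells, so the first bound gives $V_\theta\le CN^{D-c}$. Since $\nu\ge c$ wherever $\rho\le R$, it also gives $\hat c\ge c-Ce^{-2\gamma R}$.

Summing the second bound over $x$ gives $\mathcal N\le CN^{D-c}$. Summing it only over $\{\nu>c\}$ gives

$$\sum_{\omega\in I}(\hat c-c)_+\le CRN^{D-c-1}.$$

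Indeed, the sum over the $c$ smallest coordinates converges, the next coordinate takes $O(R)$ values, and the others are free. For $c=D$ the left side is zero.

Finally, take $\omega_0$ interior to $I$ and in the spectrum of some $H_S$ with $|S|=c$. There is a finitely supported unit vector $u$ with $\|(H_S-\omega_0)u\|<\operatorname{dist}(\omega_0,\partial I)$. Place $\asymp N^{D-c}$ well-separated translates of $u$ along the subspace labelled by $S$, in the region where $H$ acts as $H_S$. The same inequality, with $H$ in place of $H_S$, holds for every unit vector in their span. The min–max principle gives $\mathcal N\ge N^{D-c}/C$, and Eq. (5) follows. ∎

## Guided bands

Let $H_j$ contain the host and only the line defect along axis $j$. Its Fourier transform $h_j(\kappa)$ along that axis is a finite-rank perturbation of the corresponding host operator. Its eigenvalues in the gap therefore form analytic guided branches [14].

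We exclude the frequencies at which a branch is stationary or two distinct branches of one line cross. We also exclude the eigenvalues of the infinite structure $H_{\{1,\dots,D\}}$. The excluded set is countable. Fix $\omega_0$ in the gap and outside this set.

Near each solution of $\omega_m(\kappa)=\omega_0$, the resolvent $(h_j(\kappa)-\omega)^{-1}$ equals $\Pi_m(\kappa)/(\omega_m(\kappa)-\omega)$ plus an analytic term. Here $\Pi_m$ is the eigenprojection of the branch $\omega_m$, and $\omega_m'\neq0$. Hence, for small $\gamma$ and $\omega$ near $\omega_0$, its only singularities in $|\operatorname{Im}\kappa|\le\gamma$ are finitely many real simple poles $\kappa_m$ modulo $2\pi$. They are uniformly separated and have bounded residues.

Normalize a band by $\max|\psi|=1$ and extend it to $\mathbb Z^D$. Then $\psi=-(H_0-\omega)^{-1}(H-H_0)\psi$. The host Green function decays exponentially in the gap, so

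$$|\psi(x)|\le Ce^{-\gamma_0\rho_{\rm ax}(x)}\tag{S7}$$

for some $\gamma_0>0$. We take $\gamma\ll\gamma_0$.

Write $t=x_j$, and let $\varphi_j$ be the restriction of $\psi$ to the double cone

$$0<t<N,\qquad |x_\perp|_\infty<\tfrac12\min(t,N-t).$$

The source $(H_j-\omega)\varphi_j$ is supported near the boundary of this cone. By (S7), it decays exponentially away from the two tips. Its Fourier transform in $t$ is therefore $s_0(\kappa)+e^{-i\kappa N}s_1(\kappa)$, with $s_0,s_1$ analytic and uniformly bounded in $|\operatorname{Im}\kappa|\le\gamma$.

Invert the transform along $\operatorname{Im}\kappa=\gamma$. The term containing $s_0$ is $O(e^{-\gamma t})$. For the term containing $s_1$, move the contour to $\operatorname{Im}\kappa=-\gamma$ and collect the residues. In the transverse $\ell^2$ norm this gives

$$\varphi_j(t)=\sum_m\alpha_{jm}e^{i\kappa_mt}+O\big(e^{-\gamma\min(t,N-t)}\big),\qquad\|\alpha_{jm}\|\le C.\tag{S8}$$

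Put $J=\sum_{j,m}\|\alpha_{jm}\|^2$. The cones are disjoint and the $\kappa_m$ are separated, so $\|\psi\|^2\ge NJ-C$.

We claim that $J$ is bounded below for large $N$ and $\omega$ near $\omega_0$. Otherwise there is a sequence of bands with $N\to\infty$, $\omega\to\omega_0$ and $J\to0$. Using (S8) inside the cones and (S7) outside them, we get $|\psi(x)|\le C\sqrt J+Ce^{-\gamma|x|_\infty}$ on the supercell. The maximum is thus attained in a bounded region. A subsequence converges pointwise to a nonzero, exponentially decaying eigenvector of the infinite structure at $\omega_0$, which was excluded.

Hence $\|\psi\|^2\ge N/C$, and (S7) gives the bound on $W$ in Theorem 3. It implies $V_\theta\ge\theta V_{\rm M}\ge N/C$. Summing it over $\{\rho_{\rm ax}>r\}$ gives $V_\theta\le CN$ and $\hat c\ge D-1-Ce^{-\gamma R}$. Summing it over $\{|x|_\infty\le R\}$ gives $\hat c\le D-1+CR/N$. ∎

## Failure of scaling based on single cells

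**A waveguide with a cut.** In the cubic lattice, uncouple the sites on one axis from the host and shift their frequencies outside the host spectrum. Let the point defect cut one bond of this wire. The wire modes are

$$\psi_m(t)\propto\sin\frac{\pi m(t+1)}{N+1},\qquad 0\le t<N.$$

For fixed $m$, we have $\widetilde V\asymp N^{-2}$ and $\widetilde E\asymp N^{-3}$. The ratio $\widetilde V/\widetilde E\asymp N$ grows, which the test of Ref. [1] reads as $c<2$. The ratio $\widetilde V^5/\widetilde E\asymp N^{-7}$ falls, which it reads as $c\ge1$. The verdict is $c=1$, although the mode lies entirely on a line. In contrast, $V_\theta\asymp N$ and $\hat c=2+O(R/N)$.

**A critical point defect.** Take $D=3$ and $\Omega(p)=\sum_j(2-2\cos p_j)$. Let $G(\mu)$ be the Brillouin-zone average of $(\Omega+\mu^2)^{-1}$. Place the potential $-1/G(0)$ at the origin, which produces the familiar zero-energy resonance. At $k=0$ the lowest eigenvalue $-\mu^2$ and its eigenvector satisfy

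$$\psi(x)=N^{-3}\sum_p\frac{e^{ip\cdot x}}{\Omega(p)+\mu^2},\qquad\psi(0)=G(0).$$

The second derivatives of $(\Omega+\mu^2)^{-1}$ are $O(|p|^{-4})$. By the midpoint rule, the terms $p\ne0$ in $\psi(0)$ sum to $G(\mu)+O(1/N)$. Thus

$$N^{-3}\mu^{-2}=G(0)-G(\mu)+O(1/N).$$

Since $G(0)-G(\mu)\asymp\min(\mu,1)$, it follows that $\mu\asymp1/N$.

The momentum $p=2\pi m/N$ contributes $\asymp N(1+|m|^2)^{-2}$ to $\|\psi\|^2$, so $\|\psi\|^2\asymp N$. The maximum of $|\psi|$ is $\psi(0)$. Hence $\widetilde V\asymp N^{-2}$ and $\widetilde E\asymp N^{-1}$, which are the exponents of Eq. (1) for $c=2$.

However, the momenta with $|m|>m_0$ carry only a fraction $O(1/m_0)$ of the energy. The remaining part has normalized density at most $Cm_0^3/N^3$ everywhere. Taking $m_0$ large shows that $V_\theta\asymp N^3$, and that $\hat c\to0$ whenever $R=o(N)$. Both quantities identify the mode as extended.
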